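\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\CP{\mathbb C P}
\def\e{\epsilon}
\def\p{\partial}

\begin{document}

\title{Small, Weinstein and Stein Trisections of Lefschetz Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gay~\cite{Gay} turned a genus $h$ Lefschetz pencil with $b$ base points and $l$ singular fibers into a trisection of genus $2h+2b+l-1$. Lambert-Cole and Meier~\cite{LM} asked whether every complex projective surface has a Stein trisection. We lower Gay's genus to $2h+l-1+|b-3|$, which is best possible for $b\le3$. We show that a symplectic pencil gives Weinstein trisections, one with Gay's parameters and one of genus $2h+b+l$. Finally, we show that a holomorphic pencil gives a finite map to $\CP^2$ under which the standard trisection pulls back to a trisection. Thus every smooth complex projective surface has a Stein trisection.
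\end{abstract}

\maketitle

\section{Introduction}

We begin with three definitions. (The manifold $X$ is closed, connected and oriented, charts preserve orientation, and corners are rounded whenever we name a diffeomorphism type.)

\begin{definition}\label{D:Pencil}
A \emph{Lefschetz pencil} on a $4$--manifold $X$ consists of a finite set $B\neq\emptyset$ and a smooth map $\pi\colon X\setminus B\to\CP^1$ such that:
\begin{itemize}
\item each $p\in B$ is the center of a coordinate ball $U_p=\{|z|\le1\}\subset\C^2$ on which $\pi(z)=[z_1:z_2]$;
\item near each critical point, $\pi=z_1^2+z_2^2$ in suitable charts;
\item $\pi$ is injective on its critical set.
\end{itemize}
Put $Y=X\setminus\bigcup_p\mathring U_p$, and let $F$ be a regular fiber of $\pi|_Y$. Throughout, $h$ is the genus of $F$, $b=|B|$, and $l$ is the number of critical points. We write $\delta_p\subset F$ for a curve parallel to the boundary component at $p$.

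A symplectic form $\omega$ is \emph{compatible} with the pencil if it is symplectic on the fibers at regular points, it tames the complex structure of each chart above at the center of that chart, and $[\omega]$ is a positive multiple of the Poincar\'e dual of a closed-up fiber.
\end{definition}

Donaldson~\cite{Don} proved that every integral symplectic form is compatible with some pencil. We use the following standard facts~\cite[Chapter~8]{GS}. The part of $Y$ over a disk is $F\times B^2$ with $2$--handles attached along the vanishing cycles of that disk. The product of the Dehn twists about a full system of vanishing cycles equals the product of the twists about the $\delta_p$. Also, $\chi(X)=4-4h+l-b$.

\begin{definition}[\cite{GK}]
A \emph{$(g;k_1,k_2,k_3)$--trisection} is a decomposition $X=X_1\cup X_2\cup X_3$ in which $X_j\cong\natural^{k_j}S^1\times B^3$, the three \emph{walls} $X_i\cap X_j$ are genus $g$ handlebodies, and $X_1\cap X_2\cap X_3$ is their common boundary. If all $k_j$ equal $k$, we call it a \emph{$(g,k)$--trisection}.
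\end{definition}

Every trisection has $k_j\ge b_1(X)$ and $\chi(X)=2+g-k_1-k_2-k_3$.

\begin{definition}[\cite{LM,LMS,LC}]
A trisection of $(X,\omega)$ is \emph{Weinstein} if each $X_j$, with its corner rounded, is a Weinstein domain with symplectic form $\omega|_{X_j}$. A trisection of a complex surface is \emph{Stein} if each $X_j$ is an analytic polyhedron. The model for both is the \emph{standard trisection} of $\CP^2$, with sectors
\[
Z_j=\{[T_1:T_2:T_3] \mid |T_i|\le|T_j|\text{ for all }i\}.
\]
\end{definition}

The theorem of~\cite{Gay} produces a $(2h+2b+l-1,\,2h+b-1)$--trisection from any pencil. We strengthen it in the smooth, symplectic and holomorphic categories.

\begin{theorem}\label{T:Smooth}
A $4$--manifold with a Lefschetz pencil has a trisection of genus
\[
2h+l-1+|b-3|.
\]
For $b\le3$ this is a $(2h+l-b+2,\,2h)$--trisection, and for every $h\ge0$ and $l\ge b$ there is a pencil whose total space has no trisection of smaller genus.
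\end{theorem}

\begin{theorem}\label{T:Weinstein}
Let $\omega$ be compatible with a Lefschetz pencil on $X$. Then $(X,\omega)$ has Weinstein trisections of types
\[
(2h+2b+l-1,\ 2h+b-1)\quad\text{and}\quad(2h+b+l;\ 2h+b-1,\ 2h,\ 2h+b-1).
\]
If some vanishing cycle is nonseparating, it also has one of genus $2h+b+l-3$.
\end{theorem}

\begin{theorem}\label{T:Stein}
Let $X$ be a smooth complex projective surface with a holomorphic Lefschetz pencil of sections of an ample line bundle $L$. For infinitely many $n$ there is a finite holomorphic map $\Psi\colon X\to\CP^2$, with $\Psi^*\mathcal O(1)=L^n$, such that the sets $X_j=\Psi^{-1}(Z_j)$ form a $(g;\,k,\,g-b-l,\,k)$--trisection, where
\[
k=2h+b-1,\qquad g=1+n(2h+b-2)+n^2b.
\]
In particular, every smooth complex projective surface has a Stein trisection.
\end{theorem}

Theorems~\ref{T:Smooth} and~\ref{T:Weinstein} come from one construction, whose input is as follows.

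\begin{definition}
Simple closed curves $e_1,\dots,e_r\subset F$, possibly intersecting, form a \emph{primitive family} if there are disjoint properly embedded arcs $a_1,\dots,a_r$ such that $a_i$ crosses $e_i$ once and misses $e_j$ for $j\ne i$.

A \emph{cancelling system} consists of disjoint disks $\Delta_1,\Delta_2,\Delta_3\subset\CP^1$, with no critical values on their boundaries, and disjoint subsets $B_1,B_2,B_3\subset B$. For each $j$ we require that the vanishing cycles of some distinguished system of paths in $\Delta_j$, together with the $\delta_p$ for $p\in B_j$, form a primitive family. We write $r_j$ for the size of this family, which may be $0$.
\end{definition}

\begin{proposition}\label{P:Main}
A cancelling system gives a trisection of $X$ with
\[
g=2h+2b+l-1-r_1-r_2-r_3,\qquad k_j=2h+b-1-r_j .
\]
If $B_1=B_3=\emptyset$ and $\omega$ is compatible with the pencil, this trisection can be chosen Weinstein for $\omega$.
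\end{proposition}

\begin{proof}[Proof of the smooth part of Proposition~\ref{P:Main}]
We cut $X$ in two along a singular hypersurface $M$, and then open up part of $M$ to make room for $X_2$.

Choose a smooth circle $C\subset\CP^1$ which bounds disks $D_1\supset\Delta_1$ and $D_3\supset\Delta_3$ and passes through every critical value outside $\Delta_1\cup\Delta_3$. We arrange that $I_2=C\cap\Delta_2$ is an arc and that, up to isotopy, the given vanishing paths in $\Delta_2$ all lie on one side of it. Let $I_0$ be the closure of $C\setminus I_2$. We also arrange that $C$ is the imaginary axis of the Lefschetz chart near each critical value on it.

Let $\phi\colon\CP^1\to\mathbb R$ have $C$ as its regular zero set, be negative inside $D_1$, and equal the real part of the chart near each critical value on $C$. Let $w$ be a smooth function on $X$ which equals $1$ on $Y$, equals $|z|^2$ near each base point, and on $U_p$ is a function of $|z|$ with positive derivative for $0<|z|<1$. Put
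\[
f=w\cdot(\phi\circ\pi),\qquad f|_B=0,\qquad M=f^{-1}(0).
\]
Then $K_p=M\cap U_p$ is the cone on the torus in $\p U_p$ over $C$. For $p\in B_1$ we modify $f$ near $U_p$ so that this ball passes to the negative side. This replaces $K_p$ by the solid torus in $\p U_p$ over $D_3$. For $p\in B_3$ we do the opposite.

Now $M$ is smooth except at its \emph{cone points}, which are the critical points over $C$ and the base points outside $B_1\cup B_3$. Near a cone point, $f$ is homogeneous of degree $2$ and $M$ is a cone on a torus.

For small $\e>0$, the set $\{f\le-\e\}$ is $F\times B^2$ with $2$--handles attached along the curves of the first primitive family. (For $p\in B_1$ the handle is $U_p$.) The balls $a_i\times B^2$ are cocores of $1$--handles, and these cancel the $2$--handles. So $\{f\le-\e\}\cong\natural^{k_1}S^1\times B^3$. Likewise $\{f\ge\e\}\cong\natural^{k_3}S^1\times B^3$.

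Suppose that $N\subset M$ is a regular neighborhood of a connected graph $\Gamma$ whose vertices include the cone points, and that $H=\overline{M\setminus N}$ is a handlebody. Let $\rho$ be a smooth function on $X$ which equals $1$ near the cone points, is positive on the interior of $N$, is negative on $M\setminus N$, and has $0$ as a regular value on $M$. For small $\e>0$ put
\begin{equation}\label{E:Sectors}
\begin{gathered}
X_1=\{f\le0,\ f\le-\e\rho\},\qquad X_3=\{f\ge0,\ f\ge\e\rho\},\\
X_2=\{|f|\le\e\rho\}.
\end{gathered}
\end{equation}
The sets $X_1$ and $X_3$ differ from $\{f\le-\e\}$ and $\{f\ge\e\}$ by collars, and $X_1\cap X_3=H$. In a ball about a cone point, $X_2$ is star-shaped and each of its two faces is a solid torus. Elsewhere $X_2$ is an interval bundle over $N$, pinched along $\p N$. So $X_2$ has a $0$--handle for each vertex of $\Gamma$ and a $1$--handle for each edge. Each of $X_1\cap X_2$ and $X_2\cap X_3$ is $N$ with its cones replaced by solid tori, and so is a handlebody. Thus~\eqref{E:Sectors} is a trisection, with $k_2=b_1(\Gamma)$ and $g$ the genus of $H$.

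It remains to find $N$. For $i=0,2$ let $E_i=Y\cap\pi^{-1}(I_i)$. Parallel transport from a nearby arc identifies $E_i$ with $F\times[0,1]$ in which vanishing cycles, lying at distinct levels, have been collapsed to the cone points. For $E_2$ we transport from the side containing the given paths.

Start with $N'=E_2\cup\bigcup_{p\in B_2}K_p$. Removing small cones from $N'$ leaves the exterior in $F\times[0,1]$ of the second primitive family $e_1,\dots,e_{r_2}$, placed at levels $t_1<\dots<t_{r_2}$. The union of the disk $a_1\times[0,1]$ and the annulus $e_1\times[0,t_1]$ misses the other curves. A neighborhood of this union is a solid torus with core $e_1$, cut off by a disk. What remains is $(F\text{ cut along }a_1)\times[0,1]$, containing the other curves. By induction the curves are cores of distinct solid torus summands of the genus $2h+b-1$ handlebody $F\times[0,1]$. Hence $N'$ is a regular neighborhood of a connected graph with first Betti number $2h+b-1-r_2$.

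To obtain $N$, add to $N'$ a small cone about each remaining cone point, joined to $N'$ by one tube. For a critical point over $I_0$, the tube runs vertically down to $F\times\{0\}\subset E_0$, avoiding the other vanishing cycles. For a point of $B_0=B\setminus(B_1\cup B_2\cup B_3)$, it runs radially out to $E_2$. The first Betti number is unchanged.

Let $l_0$ be the number of critical values on $I_0$. Then $H\cap E_0$ is a handlebody of genus $2h+b-1+l_0$, by the following argument of Gay. Drilling out a level curve $c\times\{t\}$ together with its tube is the same as drilling out an arc. The annulus $c\times[0,t]$ misses the higher curves and their tubes, so this arc is boundary parallel in their complement. Drilling from the top down therefore adds one $1$--handle at each step.

The rest of $H$ consists of one piece for each $p\notin B_2$, attached along an annulus whose core is a Hopf circle. For $p\in B_1\cup B_3$ the piece is a solid torus, and for $p\in B_0$ it is $(T^2\setminus\mathring B^2)\times[0,1]$. In both cases the annulus crosses a compressing disk of the piece once. So $H$ is a handlebody of genus
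\[
2h+b-1+l_0+|B_0|=2h+2b+l-1-r_1-r_2-r_3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Smooth}]
For $b=1$ use the empty cancelling system. For $b\ge2$, each $\Delta_j$ will contain at most one critical value. The family $\{c\}\cup\{\delta_p\}_{p\in B_j}$ is primitive whenever each component of $F\setminus c$ has a boundary circle indexed by a point outside $B_j$: run the arcs to those circles. We will find:
\begin{itemize}
\item for $b=2$, a vanishing cycle that is primitive by itself; we assign it to $\Delta_3$ and take $B_1,B_2$ to be the two singletons;
\item for $b\ge3$, the vanishing cycles $c_1,c_2,c_3$ of three distinct critical values, and a partition $B=B_1\sqcup B_2\sqcup B_3$, satisfying the criterion above, with singleton parts if $b=3$.
\end{itemize}
Proposition~\ref{P:Main} then gives the stated parameters.

Suppose some vanishing cycle is nonseparating. The total monodromy acts trivially on the homology of the closed fiber, and a product of one or two nontrivial positive transvections is not the identity. So at least three vanishing cycles are nonseparating. These, with any partition into nonempty parts when $b\ge3$, will do.

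Now suppose that every vanishing cycle $c_i$ separates, and let $S_i\subset B$ index the boundary circles on one side of it. Given $x\in\Z^B$ with $\sum x_p=0$, choose $a\in H_1(F,\p F)$ with $\delta_p\cdot a=x_p$. The curves $c_i$ and $\delta_p$ have zero intersection numbers with one another, so the variations of their twists add. Applying the monodromy relation to $a$ and pairing the variation with $a$ gives
\[
\sum_i\Big(\sum_{p\in S_i}x_p\Big)^2=\sum_px_p^2 .
\]
If $b=2$, some $c_i$ therefore separates the two boundary circles, as required. If $b\geq 3$, the $c_i$ induce at least three different nontrivial splittings of $B$. For $b=3$ this holds because the three forms $x_p^2$ are linearly independent, and for $b\ge4$ because the right side has rank $b-1$. Let $c_1,c_2,c_3$ induce three such splittings.

If each $c_j$ splits off a single point $p_j$, put $p_j$ in $B_{j+1}$ (indices mod $3$) and distribute the other points arbitrarily. Otherwise $b\ge4$, and we distribute the points independently and uniformly at random. The probability that $B_j$ contains a whole side of $c_j$ is at most $\frac13+\frac1{27}$. It is at most $\frac29$ when both sides have at least two points. The three probabilities sum to at most $\frac{26}{27}$, so some partition works.

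For sharpness, let $\Sigma_h$ be a closed genus $h$ surface. Blow up $\Sigma_h\times S^2$ at $l$ points in distinct fibers over $S^2$, with exactly one on each of $b$ chosen spheres $\{x\}\times S^2$. Blowing down the proper transforms of these spheres gives a pencil with invariants $(h,b,l)$ on a manifold with $b_1=2h$. Any trisection of it has $g\ge\chi-2+6h=2h+l-b+2$.
\end{proof}

For the symplectic statement it is enough to make the sectors convex.

\begin{lemma}\label{L:Convex}
A Liouville domain $(Z,\lambda)$ with $Z\cong\natural^kS^1\times B^3$ has a Weinstein structure with symplectic form $d\lambda$, whose Liouville form agrees with $\lambda$ near $\p Z$.
\end{lemma}

\begin{proof}
The boundary is fillable, so it carries the unique tight contact structure on $\#^kS^1\times S^2$~\cite{El}, which is supported by a planar open book. Every exact filling of a planar contact manifold is Liouville deformation equivalent to a Stein filling~\cite[Theorem~1.5]{LVW}; see also~\cite{Wendl}. By~\cite[Proposition~11.8]{CE}, the completion of $Z$ therefore has a Weinstein Liouville form $\lambda'$ with $d\lambda'=d\lambda$ and with $\lambda'=\lambda$ outside a compact set. For large $T$, the image of $Z$ under the time $T$ Liouville flow of $\lambda$ contains this set in its interior, and so is a Weinstein domain for $\lambda'$. Pull back by the flow and multiply by $e^{-T}$.
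\end{proof}

\begin{proof}[Proof of the symplectic part of Proposition~\ref{P:Main}, and of Theorem~\ref{T:Weinstein}]
Rename the given form $\omega_0$, and scale it to be dual to the fiber. We replace it by an isotopic model form $\omega$, in the manner of Thurston and Gompf (compare~\cite{Gompf}). We then find Liouville fields pointing out of the three sets~\eqref{E:Sectors}.

\smallskip
\emph{The model form.} After shrinking the charts, choose an $\omega_0$--tame almost complex structure $J$ which preserves $\ker d\pi$ and is standard on the $U_p$ and near the critical points. This is possible because the set of choices at a regular point is contractible. Indeed, $J$ is block triangular with respect to $\ker d\pi$ and its $\omega_0$--orthogonal, and scaling the off-diagonal block to zero preserves tameness.

Let $\sigma$ be the Fubini--Study form of area $1$. Let $\alpha$ be the standard connection form on $U_p\setminus\{p\}$, with integral $1$ on Hopf circles. Thus $d\alpha=\pi^*\sigma$, and $d(|z|^2\alpha)$ is a positive multiple of $\omega_{\rm std}$.

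There is a $1$--form $\theta$ on $Y$ which equals $(|z|^2-2)\alpha$ near each $\p U_p$, equals the radial primitive of $\omega_{\rm std}$ near each critical point, and has $d\theta>0$ on the fibers. To see this, note that every component of every fiber has positive $\omega_0$--area, and so contains a base point. Also, $(|z|^2-2)\alpha$ has integral $+1$ on each boundary circle of a compact fiber. By Stokes' theorem, the prescribed forms extend over any one fiber with positive derivative. Any further extension to $Y$ that agrees with the prescribed forms works on nearby fibers. Now patch with a partition of unity on $\CP^1$.

For small $\tau>0$ choose $u=u(|z|^2)$ with $u'>0$, proportional to $|z|^2$ near $0$, and equal to $1+\tau(|z|^2-2)$ near $|z|=1$. Put
\[
\beta=\tau\theta\ \text{ on }Y,\qquad\beta=(u-1)\alpha\ \text{ on }U_p\setminus\{p\},\qquad\omega=\pi^*\sigma+d\beta .
\]
On $U_p$ we have $\omega=d(u\alpha)$, which is K\"ahler and is a multiple of $\omega_{\rm std}$ near $p$. On $Y$ we have $\pi^*\sigma(v,Jv)\ge0$, with equality only for $v\in\ker d\pi$, and $d\theta(v,Jv)>0$ for nonzero $v\in\ker d\pi$. By compactness, $\omega$ tames $J$ for small $\tau$. Both $\omega$ and $\omega_0$ represent $\pi^*[\sigma]$ on $X\setminus B$, so they are cohomologous on $X$. The segment joining them consists of $J$--taming forms, so they are isotopic by Moser's theorem.

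\smallskip
\emph{The sectors $X_1$ and $X_3$.} For $j=1,3$, let $\mu_j$ be a primitive of $\sigma$ near $D_j$ which is positive on $\p D_j$. Take $\phi$ to be locally constant outside a thin collar of $C$, with
\[
d\phi\wedge\mu_1\ge0\ \text{ on }D_1,\qquad d\phi\wedge\mu_3\le0\ \text{ on }D_3,
\]
both inequalities being strict near $C$. Let $V_j$ be the Liouville field of $\lambda_j=\pi^*\mu_j+\beta$. We claim that, for some $\e_0>0$ and away from the cone points,
\begin{equation}\label{E:Transverse}
V_1f>0\ \text{ on }\{-\e_0\le f\le0\},\qquad V_3f<0\ \text{ on }\{0\le f\le\e_0\}.
\end{equation}
We treat $V_1$; the other case is symmetric. For any function $\varphi$ we have $(V_1\varphi)\,\omega^2=2\,d\varphi\wedge\lambda_1\wedge\omega$. On $Y$,
\begin{equation}\label{E:OnY}
df\wedge\lambda_1\wedge\omega=\tau\,\pi^*(d\phi\wedge\mu_1)\wedge d\theta+\tau^2\,df\wedge\theta\wedge d\theta .
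\end{equation}
Near $\pi^{-1}(C)$ the first term is positive at regular points, and it is at least a constant times $\tau|z|^2$ near a critical point. The second term is $O(\tau^2)$, and is $O(\tau^2|z|^2)$ near a critical point. This proves the claim on $Y$ for small $\tau$, which we now fix.

On $U_p\setminus\{p\}$,
\[
d(\phi\circ\pi)\wedge\lambda_1\wedge\omega=\pi^*(d\phi\wedge\mu_1)\wedge du\wedge\alpha\ge0 .
\]
Evaluating $\iota_{V_1}\omega=\lambda_1$ on the Hopf vector field gives $V_1u=u-1<0$, so $V_1w<0$ inside $U_p$. Hence, where $f\le0$, both terms of
\[
V_1f=w\,V_1(\phi\circ\pi)+(\phi\circ\pi)\,V_1w
\]
are nonnegative. The first is positive over a neighborhood of $C$, and the second is positive at the remaining points of $\{-\e_0\le f\le0\}$. This proves~\eqref{E:Transverse}.

We make one adjustment near each critical point over $C$. Let $\mu$ be a local primitive of $\sigma$ vanishing at the critical value, so that $\pi^*\mu=O(|z|^3)$. Subtract $\chi(|z|/r)\,\pi^*\mu$ from $\beta$, where $\chi$ is a bump function equal to $1$ near $0$. Uniformly in $r$, this changes $\omega$ by $O(|z|^2)$ and changes~\eqref{E:OnY} by $O(|z|^4)$. For small $r$, tameness and~\eqref{E:Transverse} therefore persist. Now $\omega$ is a constant multiple of $\omega_{\rm std}$ near every cone point.

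Given any $\rho$, it follows from~\eqref{E:Transverse} that $V_1$ points out of both faces of $X_1$ for small $\e$. Indeed, $\rho$ is constant near the cone points, and elsewhere $V_1(f+\e\rho)>0$ by compactness. The same holds for $V_3$ and $X_3$.

\smallskip
\emph{The sector $X_2$.} We are free to isotope $\Gamma$, shrink $N$ and choose $\rho$. Since $B\ne\emptyset$ there is a cone point, so we may take the vertices of $\Gamma$ to be exactly the cone points.

Near each vertex let $R$ be the radial Liouville field, so that $Rf=f$. A generic ray of the cone is nowhere tangent to the characteristic line field $\ker(\omega|_M)$, because the link of the cone cannot be tangent to the standard contact structure on an open set. So by general position we may assume that the edges are radial near their ends and are nowhere tangent to this line field.

Let $e$ be an edge with its ends slightly truncated. Choose a hypersurface containing $e$ and transverse to the Hamiltonian flow of $f$. The flow box construction then gives coordinates $(x,y,t,f)$ near $e$ with
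\[
\omega=dx\wedge dy+dt\wedge df,\qquad e=\{y=t=f=0\},
\]
and with $x=0$ at the midpoint of $e$. Consider the Liouville field
\[
V_e=-x\p_x+2y\p_y+\tfrac12(t\p_t+f\p_f).
\]
Near an end of $e$, both $R$ and $V_e$ are tangent to $M$ and to $e$, and both point along $e$ toward the midpoint. Their Liouville forms therefore differ by $d\eta$, where $\p_t\eta=0$ on $M$ and we may take $\eta=0$ on $e$. Interpolate between the two forms by adding $d(\chi(x)\eta)$ to the form of $V_e$, for a cutoff function $\chi$. The resulting form still vanishes on $\p_t$ along $M$. Along $e$ it is a convex combination of the two forms.

We obtain a Liouville field $V$ near $\Gamma$ which equals $R$ on a ball about each vertex, is tangent to $M$, and flows along each edge from the ends to the midpoint. Since it is tangent to $M$, we have $Vf=\kappa f$ for a smooth function $\kappa$. This function equals $1$ on the balls and $\frac12$ near the midpoints.

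Choose a function $\psi$ near $\Gamma$ which vanishes on the balls, is nonincreasing along the flow on $\Gamma$, and decreases rapidly on the compact part of $\Gamma$ where $\kappa\le0$. Then $V\psi<\kappa$ on a neighborhood $W$ of the union of $\Gamma$ and the balls.

Next consider $Q=\exp(-Ax^2)(y^2+t^2)$ on $M$ near an edge $e$. For large $A$ we have $VQ>0$ near $e$ and off $e$. Near the midpoint this is immediate from the formula for $V_e$. Elsewhere it holds because $V(y^2+t^2)=O(y^2+t^2)$, while $-xV(x)$ has a positive lower bound. Let $N\subset W$ be the union of the parts of $M$ in the balls and thin tubes $\{Q\le\text{const}\}$, with corners rounded. This is a regular neighborhood of $\Gamma$, and $V$ points out of it.

Choose $\rho_0$ satisfying the requirements on $\rho$, with $V\rho_0\le0$ on $N$ and $V\rho_0<0$ on $\p N$. Take $\rho=e^\psi\rho_0$ near $N$. Then on $N$,
\[
\kappa\rho-V\rho=e^\psi\big((\kappa-V\psi)\rho_0-V\rho_0\big)>0 .
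\]
For small $\e$ the inequality $\kappa\rho-V\rho>0$ holds on all of $X_2$. On the face $\pm f=\e\rho$ we get
\[
V(\pm f-\e\rho)=\e(\kappa\rho-V\rho)>0 .
\]
So $V$ points out of both faces of $X_2$.

All three sectors are now Liouville domains. They are Weinstein by Lemma~\ref{L:Convex}, and the Moser isotopy carries the trisection to one for $\omega_0$. This proves the proposition.

\smallskip
For Theorem~\ref{T:Weinstein}, use first the empty system, and then the system with $|B_2|=b-1$ and nothing else. If some vanishing cycle is nonseparating then, as shown above, three are, and we may add one to each family of the second system.
\end{proof}

In the holomorphic setting we cannot bend the circle $C$ at will. The following variant of Hilbert's lemniscate theorem replaces that freedom. Put
\[
A_2=\{\zeta\in\C\mid|1+\zeta|\ge\tfrac32\max(1,|\zeta|)\}.
\]
This is a bigon which contains $1$ in its interior and lies in $\{\frac12\le|\zeta|\le2\}$.

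\begin{lemma}\label{L:Faber}
Let $q_1,\dots,q_l\in\C$ be distinct. For infinitely many $n$ there is a polynomial $P$ of degree $n$ such that all finite critical values of $P$ have modulus less than $\frac14$, and the $q_i$ lie in the interiors of distinct components of $P^{-1}(A_2)$.
\end{lemma}

\begin{proof}
Choose a real analytic Jordan curve through the $q_i$. For instance, take a polar graph of the exponential of a trigonometric polynomial, about a generic center. Let $\Phi$ map its exterior conformally onto the exterior of the unit disk, fixing $\infty$. By reflection, $\Phi$ extends univalently to a neighborhood of a region $\{|\Phi|\ge r_0\}$ with $r_0<1$. Fix $r_1\in(r_0,1)$.

Let $P$ be the $n$th Faber polynomial, that is, the polynomial part of $\Phi^n$ at $\infty$. By Cauchy's formula on the contour $|\Phi|=r_0$, the function $P-\Phi^n$ and its derivative are uniformly $O(r_0^n)$ on $\{|\Phi|\ge r_1\}$. Since $|\Phi'|$ is bounded below there, $P$ has no critical points in this region for large $n$. On the complementary region, $|P|\le r_1^n+O(r_0^n)$ by the maximum principle. This proves the first assertion.

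It also shows that $P^{-1}(A_2)$ lies where $|\Phi|\ge r_1$ and $|\Phi|^n\ge\frac13$. There $|P'|$ is at least a constant times $n$, so the components of $P^{-1}(A_2)$ have diameter $O(1/n)$. Finally, $|\Phi(q_i)|=1$. By Dirichlet's theorem on simultaneous approximation, there are infinitely many $n$ for which all the $\Phi(q_i)^n$, and hence all the $P(q_i)$, are as close to $1$ as we like.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Stein}]
Write $\pi=s_3/s_1$ with $s_1,s_3\in H^0(L)$, chosen so that $\infty$ is a regular value. Apply Lemma~\ref{L:Faber} to the critical values of $\pi$. Take $n$ large enough that some $s\in H^0(L^n)$ is nonzero on $B$. For small $\e>0$ define $\Psi=[T_1:T_2:T_3]$ by
\[
T_1=s_1^n,\qquad T_3=s_1^n\,P(s_3/s_1),\qquad T_2=\tfrac23(T_1+T_3)+\e s .
\]
The sections $T_1$ and $T_3$ vanish together only on $B$, where $T_2\ne0$. So $\Psi$ is holomorphic, and it is finite because $L$ is ample.

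In $\CP^2$ let $\Lambda$ be the line $T_2=\frac23(T_1+T_3)$, let $o=[0:1:0]$, and let $\zeta=T_3/T_1$. Then $\zeta\circ\Psi=P\circ\pi$. The line $\Lambda$ is transverse to the walls and the central torus of the standard trisection, which cut it into three bigons $A_j=\Lambda\cap Z_j$. In the coordinate $\zeta$, the bigon $A_2$ is the one above. The interior of $A_1$ contains $\{|\zeta|\le\frac14\}$, and the interior of $A_3$ contains $\{|\zeta|\ge4\}$.

\smallskip
\emph{Near the base points.} Near $p\in B$, trivialize $L$ so that $s=1$, and use $z=(s_1,s_3)$ as coordinates. Then $G=(T_1,T_3)\colon\C^2\to\C^2$ is homogeneous of degree $n$. It is a covering of degree $n^2$, branched only along the line $\zeta=\infty$ and the lines $\zeta=v$, where $v$ is a finite critical value of $P$. We call these the \emph{branch lines}.

Redefine the balls $U_p$ to be the components of $\{|T_1|^2+|T_3|^2\le\eta|s|^2\}$, for a small $\eta$ independent of $\e$, and redefine $Y$ accordingly. On $U_p$, the map $\Psi$ is $G$ followed by a projective identification of $\C^2$ with $\CP^2\setminus\Lambda$ taking $0$ to $o$. Hence there is a tubular neighborhood $\nu$ of $\Lambda$, shrinking to $\Lambda$ as $\e\to0$, such that $\Psi^{-1}(\nu)=Y$. Each $U_p$ covers the complement of $\nu$, branched only along the branch lines. These lines miss the central torus and are transverse to the walls. Since $G$ is homogeneous, $\Psi|_{U_p}$ is transverse to the walls and the central torus.

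\smallskip
\emph{Away from the base points.} At $\e=0$, the map $\Psi|_Y$ is $P\circ\pi\colon Y\to\Lambda$. It and its restriction to $\p Y$ are submersions over $\bigcup\p A_j$. So transversality holds for all small $\e$, and the decomposition of $Y$ by the $X_j$ is isotopic to its decomposition by the sets
\[
Y_j=Y\cap(P\circ\pi)^{-1}(A_j).
\]
Each $Y_i\cap Y_j$ consists of $n$ copies of $F\times[0,1]$. The set $Y_2$ consists of $n$ Lefschetz fibrations over disks, each with at most one critical point. Since $L$ is ample, every component of a fiber contains a base point. So each vanishing cycle is primitive, and each component of $Y_2$ is a $1$--handlebody.

We will use the following observation repeatedly. Suppose that $D$ is a ball in a sector or wall which misses the branch lines and meets $\Lambda$ in an unknotted disk or arc. Then $D\setminus\nu$ is a collar on $D\cap\p\nu$. The covering over this collar is unbranched, so
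\begin{equation}\label{E:Collar}
\Psi^{-1}(D)\cong Y\cap\Psi^{-1}(D).
\end{equation}

\emph{The sectors $X_1$ and $X_3$.} In the coordinates $(\zeta,T_2/T_1)$, the sector $Z_1$ is the unit bidisk and $\Lambda$ is the graph of $\frac23(1+\zeta)$. Let $K=Z_1\cap\{|\zeta|\le\frac14\}$. The set $P^{-1}\{|\zeta|\le\frac14\}$ is a disk, because $P$ has no finite critical values outside $\{|\zeta|<\frac14\}$. This disk contains no critical value of $\pi$. Over it, $\Psi^{-1}(K)$ is a bundle whose fiber is $F$ with an annulus added at each boundary circle. Thus $\Psi^{-1}(K)\cong F\times B^2$.

Dilating from the point $(0,\frac23)\in\Lambda$ shows that the pair $(Z_1,\Lambda\cap Z_1)$ is obtained from $(K,\Lambda\cap K)$ by adding a collar along the face $|\zeta|=\frac14$. Over this collar, $\Psi$ is an unbranched covering outside $\nu$, and $P\circ\pi$ is a fiber bundle on the preimage of $\nu$. So the collar lifts, and $X_1\cong F\times B^2\cong\natural^kS^1\times B^3$. The same argument, using $\{|\zeta|\ge4\}$, applies to $X_3$.

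\smallskip
\emph{The wall $X_1\cap X_3$.} The solid torus $Z_1\cap Z_3$ misses the branch lines, and its meridian disk $\zeta=1$ misses $\Lambda$. Cut along this disk. We get a ball meeting $\Lambda$ in an arc, which is unknotted because $\arg\zeta$ is monotone along it. By~\eqref{E:Collar}, $X_1\cap X_3$ is obtained from $n$ copies of $F\times[0,1]$ by identifying $n^2b$ pairs of boundary disks. So it is a disjoint union of handlebodies, with Euler characteristic
\[
n(2-2h-b)-n^2b=1-g .
\]

\emph{The sector $X_2$.} In the coordinates $w_1=T_1/T_2$ and $w_3=T_3/T_2$, the sector $Z_2$ is the unit bidisk and $\Lambda=\{w_1+w_3=\frac32\}$. Cut $Z_2$ along the hyperplane $\operatorname{Re}(w_1+w_3)=\frac43$ into convex bodies $Z'\ni o$ and $Z''$. Then $Z'$ misses $\nu$. The body $Z''$ misses the branch lines, since $|w_1+w_3|<\frac54$ at their points in $Z_2$.

The plane $\Lambda$ passes through the interior of the convex body $Z''$, and so meets it in an unknotted disk. By~\eqref{E:Collar}, $\Psi^{-1}(Z'')\cong Y_2$.

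On $U_p\cap\Psi^{-1}(Z')$, the function $\e/T_2=1-\frac23(w_1+w_3)$ has positive real part, so $T_2$ has a holomorphic $n$th root there. In the new coordinate $z'=z/T_2^{1/n}$, the map $\Psi$ becomes $(w_1,w_3)=G(z')$. This identifies $U_p\cap\Psi^{-1}(Z')$ with $G^{-1}(Z')$, which is star-shaped and is a $4$--ball.

The cut $Z'\cap Z''$ is a $3$--ball missing $\nu$ and the branch lines, so its preimage is a disjoint union of $3$--balls. Thus $X_2$ is obtained by gluing $1$--handlebodies along $3$--balls in their boundaries. Hence it is a disjoint union of $1$--handlebodies.

\smallskip
\emph{The walls of $X_2$.} Make the same cut in $Z_1\cap Z_2=\{|w_1|=1\ge|w_3|\}$. The part in $Z''$ is a $3$--ball, sliced into convex sets by $\arg w_1$, and it meets the cut in a disk. It meets $\Lambda$ in an arc along which $\arg w_1$ is monotone. By~\eqref{E:Collar}, its preimage is diffeomorphic to $Y_1\cap Y_2$.

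The set $G^{-1}\{|w_1|=1\ge|w_3|\}$ is a circle bundle over the disk $P^{-1}\{|\zeta|\le1\}$, so it is a solid torus. The preimage in $U_p$ of the part in $Z'$ is this solid torus with $n^2$ half-balls removed from its boundary, and so is again a solid torus. The pieces are glued along disks. Hence $X_1\cap X_2$ is a disjoint union of handlebodies. The same argument applies to $X_2\cap X_3$.

\smallskip
\emph{Conclusion.} Each component of each wall has connected boundary. So the components of $X_1\cap X_2\cap X_3$ correspond bijectively to those of each wall, and to those of each $\p X_j$. Since $\p X_1$ is connected, all of these are connected, and therefore so is $X_2$. We have a trisection of genus $g$ with $k_1=k_3=k$, and the Euler characteristic of $X$ gives $k_2=g-b-l$.

Each $X_j$ is the analytic polyhedron $\{|T_i/T_j|\le1\text{ for all }i\}$ in the affine surface $\{T_j\ne0\}$. The last assertion follows because every smooth projective surface has a Lefschetz pencil of hyperplane sections in a suitable embedding.
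\end{proof}

\begin{remark}
Theorem~\ref{T:Stein} answers the question in~\cite[Section~1.6]{LM}. That paper defines a Stein trisection as a cover by three Stein open sets with standard intersections. Our trisection gives one: replace $X_j$ by $\{|T_i|<c\,|T_j|\text{ for all }i\}$, with $c$ slightly larger than $1$. The idea of pulling back the standard trisection is due to Lambert-Cole and Meier, who left open the topology of the pieces. Zupan~\cite{Zupan} carried it out for hypersurfaces of each degree in $\CP^3$, and Lambert-Cole~\cite{LC} constructed Stein trisections of $B^4$. Our Stein trisections are usually far from minimal, and we have no estimate for $n$.
\end{remark}

\begin{remark}
Lambert-Cole, Meier and Starkston~\cite{LMS} first proved that Weinstein trisections exist, using Auroux's branched covers of $\CP^2$. Theorem~\ref{T:Weinstein} instead works with any given compatible pencil and gives the genus explicitly. Our treatment of the edges of $\Gamma$ is related to their stabilization along isotropic arcs.

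They also ask whether the minimal genus of a Weinstein trisection equals the trisection genus; see~\cite{Ogawa} for products of surfaces. Proposition~\ref{P:Main} gives equality, with both numbers equal to $b_2(X)$, whenever there is a cancelling system with $B_1=B_3=\emptyset$ and all $r_j=2h+b-1$. This applies to the pencils given by the even and odd chain relations, for every $h\ge1$. We have not shown that the trisections with $B_1\cup B_3\ne\emptyset$ are Weinstein.
\end{remark}

\begin{remark}
With the empty cancelling system, Proposition~\ref{P:Main} is a reworking of Gay's construction, and the idea of joining each critical point to one sector by a tube is his. The passage from tunnel systems to trisections goes back to~\cite{GK,MSZ}. For Lefschetz fibrations, Baykur and Saeki~\cite{BS} obtained $(2h+l+2,2h)$--trisections, which is the formula of Theorem~\ref{T:Smooth} at $b=0$. Fibrations with sections are treated in~\cite{CO,IY}.
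\end{remark}

\begin{remark}
The best statement one could hope for is that every pencil gives a $(2h+l-b+2,\,2h)$--trisection. Theorem~\ref{T:Smooth} proves this for $b\le3$, and for larger $b$ it misses this genus by $2(b-3)$.

The statement also holds for $b>2h-2$. In that case the closed fiber is a symplectic surface of positive square on which $c_1$ is positive, for a suitable symplectic form~\cite[Section~10.2]{GS}. So $X$ is rational or ruled~\cite[Corollary~1.5]{MS}. Such a manifold has a trisection with $k=b_1(X)\le2h$, which we can stabilize. (For the trivial sphere bundles use~\cite{BS}, for the twisted ones use Theorem~\ref{T:Smooth} with $b=l=1$, and then blow up.)

We have not settled the range $4\le b\le2h-2$. There our method needs primitive families containing several vanishing cycles, and we do not know whether these always exist.
\end{remark}

\end{document}
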